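\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\tikzset{vx/.style={circle,fill,inner sep=1.4pt}}

\title{A Short Proof of the Characterization of\\ Normal Helly Circular-Arc Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 A circular-arc graph is normal Helly when it has a model in which at least four arcs are needed to cover the circle. Lin, Soulignac, and Szwarcfiter proved that this happens exactly when the graph has no induced wheel, $3$-sun, rising sun, umbrella, or net. We give a short proof of their theorem. Graphs with a hole are settled by a single exchange of arcs between two covers of the circle. Chordal graphs are settled directly, without the Lekkerkerker--Boland theorem on which the earlier proofs rest. The only result we quote for the proof is that chordal graphs have simplicial vertices. The characterizations of the proper Helly and unit Helly subclasses follow as corollaries.

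 \vspace*{3mm} {\bf Keywords:} normal Helly circular-arc graphs, interval graphs, forbidden induced subgraphs, covers of the circle
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{circular-arc model} of a graph assigns an arc of a circle to each vertex, so that two arcs intersect precisely when their vertices are adjacent. The graphs having such a model are the \emph{circular-arc graphs}, and those having a model that leaves a point uncovered are the \emph{interval graphs}. Arcs can meet in two ways that intervals cannot: two arcs may overlap at both ends, and pairwise intersecting arcs may have no common point. A model is \emph{normal} if it avoids the first pattern, and \emph{Helly} if it avoids the second. A \emph{normal Helly circular-arc} (NHCA) graph is a graph with a model that avoids both.

The main structural theorem of \citet[Theorem~4.9]{LSS} says that a circular-arc graph is NHCA if and only if it contains none of the graphs of Figure~\ref{fig:forbidden} as an induced subgraph. Their proof has three stages. Helly models are treated first, by a case analysis on the position of an arc relative to a hole. Normal models are treated next, by a longer analysis and with the help of an algorithm of \citet{LinSzwarcfiter}. The two arguments are then combined for arbitrary models. In both analyses, once the holes are ruled out, the conclusion comes from the list of minimal non-interval graphs of \citet{LB}. Later, \citet{GrippoSafe} used the theorem to find all the minimal non-NHCA graphs, circular-arc or not. \citet{CGS} derived that complete list again from a certifying algorithm. These two papers also depend on the Lekkerkerker--Boland list.

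Our aim is a proof that is short and has no such dependence. It makes two simplifications. First, the analysis of holes is replaced by one counting argument, valid for every model (Lemma~\ref{lem:wheel}). For a reader who grants the Lekkerkerker--Boland list, as the earlier proofs do, this lemma is all that is needed to prove sufficiency. Second, the list itself is replaced by a direct argument with two cases (Theorem~\ref{thm:chordal}), which uses neither clique trees nor the characterization of interval graphs by asteroidal triples. One step of that argument adapts an idea of \citet{Halin} and \citet{CHL}, as we explain where it occurs.

Section~\ref{sec:preliminaries} fixes the terminology and proves two elementary facts about covers of the circle. Section~\ref{sec:structure} contains the proof of the theorem. In Section~\ref{sec:consequences} we deduce the characterizations of the subclasses, and Section~\ref{sec:conclusions} closes with a remark on interval graphs.

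\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and simple, and \emph{contains} always refers to induced subgraphs. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A vertex, or a set of vertices, \emph{misses} $v$ if it lies outside $N[v]$. A vertex is \emph{simplicial} if its neighbors are pairwise adjacent. A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}. In a chordal graph, the neighbors that a vertex outside an induced path has on that path are consecutive.

\begin{theorem}[\citealp{Dirac}]\label{thm:dirac}
 Every nonempty chordal graph has a simplicial vertex.
\end{theorem}

\subsection{Circular-arc models}

As usual, arcs and intervals are open, no two of their extremes coincide, and no arc is the whole circle. An arc $A$ runs clockwise from its \emph{beginning point} $s(A)$ to its \emph{ending point} $t(A)$; intervals run from left to right. When the model is clear, we identify each vertex with its arc or interval. Recall that pairwise intersecting intervals have a common point, and that interval graphs are chordal because the interval that ends first is always simplicial.

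A \emph{cover} is a set of arcs of the model whose union is the circle. It is \emph{minimal} if no proper subset is a cover, and \emph{short} if it has at most three arcs. A point is \emph{private} to an arc of a cover if it lies in no other arc of that cover. The next two propositions are well known \citep[see][]{McKee,LSS}.

\begin{proposition}\label{prop:holes}
 The holes of a circular-arc model are its minimal covers with at least four arcs. Moreover, the closure of an arc of a hole cannot be covered by two arcs of that hole.
\end{proposition}

\begin{proof}
 Let $B_1, \ldots, B_k$ be a minimal cover with $k \geq 3$, numbered so that private points $q_1, \ldots, q_k$ of these arcs appear in clockwise order. Then $B_i \subseteq (q_{i-1}, q_{i+1})$, with indices modulo $k$. Hence $B_i$ and $B_{i+1}$ intersect, and do so only between $q_i$ and $q_{i+1}$, while non-consecutive arcs are disjoint. We get a hole if $k \geq 4$, and three pairwise intersecting arcs with no common point if $k = 3$.

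 Conversely, a hole is a cover because interval graphs are chordal. The two neighbors of an arc $B$ of the hole are disjoint and neither lies inside $B$. So $s(B)$ is private to one of them, $t(B)$ is private to the other, and between them $B$ has a private point of its own. Thus the cover is minimal, and three of its arcs are needed to cover the closure of $B$.
\end{proof}

\begin{proposition}\label{prop:short}
 A model is normal and Helly if and only if it has no short cover. In such a model, $N[A]$ is not a cover for any arc $A$.
\end{proposition}

\begin{proof}
 A cover with two arcs violates normality, and we have just seen that a minimal cover with three arcs violates the Helly property. Suppose that there is no short cover, so the model is normal. Each neighbor of $A$ covers only an initial piece and a final piece, possibly empty, of the complement of $A$. If $N[A]$ were a cover, then $A$ and the neighbors with the longest initial and final pieces would form a short cover. So the arcs of $N[A]$ can be regarded as intervals. In particular, any pairwise intersecting family that includes $A$ has a common point.
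\end{proof}

\subsection{The forbidden graphs}

The \emph{wheel} $W_k$ consists of a hole of length $k$ and a vertex adjacent to all of it. The other graphs of Figure~\ref{fig:forbidden} are built on an induced path $u_0, \ldots, u_{j+1}$.
\begin{itemize}
 \item Add a triangle $a, b, x$, join $a$ to $u_0, \ldots, u_j$, and join $b$ to $u_1, \ldots, u_{j+1}$. This gives the \emph{$3$-sun} $S_3$ for $j = 1$, and the \emph{rising suns} for $j \geq 2$.
 \item For $j = 3$, add a vertex adjacent to the whole path and a vertex $x$ adjacent only to $u_2$. This gives the \emph{umbrella}.
 \item For $j = 2$, add an edge $wx$ and join $w$ to $u_1$ and $u_2$. This gives the \emph{net} $\overline{S_3}$, which \citet{LSS} call the tent.
\end{itemize}
These graphs are chordal. They are not interval graphs: any two of $u_0$, $u_{j+1}$, $x$ are joined by a path that misses the third, and this cannot hold for three disjoint intervals when the third is the middle one.

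\begin{figure}[ht]
 \centering
 \begin{tabular}{ccccc}
  \begin{tikzpicture}[scale=.8]
   \node[vx] (h) at (0,0) {};
   \foreach \i in {0,...,4} {\node[vx] (w\i) at (90+72*\i:1) {}; \draw (h)--(w\i);}
   \draw (w0)--(w1)--(w2)--(w3)--(w4)--(w0);
  \end{tikzpicture} &
  \begin{tikzpicture}[scale=.8]
   \foreach \i in {0,1,2} {\node[vx] (u\i) at (\i,0) {};}
   \node[vx] (a) at (.5,.9) {}; \node[vx] (b) at (1.5,.9) {}; \node[vx] (x) at (1,1.8) {};
   \draw (u0)--(u1)--(u2) (u0)--(a)--(u1)--(b)--(u2) (a)--(b)--(x)--(a);
  \end{tikzpicture} &
  \begin{tikzpicture}[scale=.8]
   \foreach \i in {0,...,3} {\node[vx] (u\i) at (.9*\i,0) {};}
   \node[vx] (a) at (.7,1) {}; \node[vx] (b) at (2,1) {}; \node[vx] (x) at (1.35,1.8) {};
   \draw (u0)--(u1)--(u2)--(u3) (a)--(b)--(x)--(a);
   \foreach \i in {0,1,2} {\draw (a)--(u\i);}
   \foreach \i in {1,2,3} {\draw (b)--(u\i);}
  \end{tikzpicture} &
  \begin{tikzpicture}[scale=.8]
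   \node[vx] (h) at (1.3,1.8) {}; \node[vx] (x) at (1.3,0) {};
   \foreach \i in {0,...,4} {\node[vx] (u\i) at (.65*\i,.8) {}; \draw (h)--(u\i);}
   \draw (u0)--(u1)--(u2)--(u3)--(u4) (u2)--(x);
  \end{tikzpicture} &
  \begin{tikzpicture}[scale=.8]
   \foreach \i in {0,...,3} {\node[vx] (u\i) at (.8*\i,0) {};}
   \node[vx] (w) at (1.2,.9) {}; \node[vx] (x) at (1.2,1.8) {};
   \draw (u0)--(u1)--(u2)--(u3) (u1)--(w)--(u2) (w)--(x);
  \end{tikzpicture} \\
  (a) Wheels & (b) $3$-sun & (c) Rising suns & (d) Umbrella & (e) Net
 \end{tabular}
 \caption{The forbidden graphs. One member of each infinite family is drawn.}\label{fig:forbidden}
\end{figure}

\section{The structure of NHCA graphs}
\label{sec:structure}

We have to show that a graph which has a model with a short cover either contains a forbidden graph or is an interval graph. We consider separately the graphs with and without holes.

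\subsection{Graphs with a hole}

The following lemma is implicit in Section~4.1 of \citet{LSS}. The closest later argument that we know is Lemma~2.4 in the arXiv version of \citet{CGS}, which finds a wheel from the neighborhoods that two or three vertices have on a hole. Our proof instead imitates the exchange of elements between two bases of a matroid.

\begin{lemma}\label{lem:wheel}
 A circular-arc model that has both a hole and a short cover contains a wheel.
\end{lemma}

\begin{proof}
 Fix a short cover $\T$, and choose a hole $\MH$ with $|\MH \setminus \T|$ minimum. For $B \in \MH$, let $\pi(B)$ be the set of points private to $B$ in $\MH$. It is the complement of the union of the path $\MH \setminus \{B\}$, so it is a closed arc. These closed arcs are pairwise disjoint, and $|\MH \setminus \T| > |\T \setminus \MH|$. Hence there is $B \in \MH \setminus \T$ such that $\pi(B)$ contains no ending point of an arc of $\T \setminus \MH$. Let $A \in \T$ contain the first point of $\pi(B)$. Since this point is private to $B$ and $B \notin \T$, we have $A \notin \MH$. Therefore $A$ does not end in $\pi(B)$, and so $\pi(B) \subseteq A$.

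 Thus $(\MH \setminus \{B\}) \cup \{A\}$ is a cover. Any minimal cover within it includes $A$. By the choice of $\MH$ such a minimal cover is not a hole, so it is short. That is, $A$ and at most two arcs of $\MH$ cover the circle. If some arc of $\MH$ were disjoint from $A$, then its closure would be covered by those two arcs, contrary to Proposition~\ref{prop:holes}. So $\MH \cup \{A\}$ is a wheel.
\end{proof}

\subsection{Chordal graphs}

A graph is \emph{minimal non-interval} if it is not an interval graph but all its proper induced subgraphs are. We begin with a lemma on such graphs. The cut-and-paste in its second part comes from the proof by \citet{Halin} of the asteroidal triple theorem, in the clique tree form given by \citet{CHL}. Here it is carried out on the intervals themselves.

\begin{lemma}\label{lem:minimal}
 Let $x$ be a simplicial vertex of a minimal non-interval graph $G$. In an interval model $\I$ of $G - x$, let $y$ be the interval that ends first and $z$ the interval that begins last. Then:
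 \begin{enumerate}[(i)]
  \item each of $y$ and $z$ misses some neighbor of $x$, and $x, y, z$ are three pairwise non-adjacent simplicial vertices of $G$;
  \item $G - N[x]$ is connected.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The set $S = N(x)$ is nonempty, since an isolated vertex can be added to any interval model. Let $q$ be a point, not an extreme of $\I$, that lies in all the intervals of $S$.

 (i) Every interval that has a point to the left of $t(y)$ contains the points just before $t(y)$, so $y$ is simplicial in $G - x$. If all the intervals of $S$ met $y$, we could prolong them to the left beyond the rest of the model, creating no new intersection, and place $x$ there. So some interval of $S$ begins after $y$ ends. Hence $y \notin S$, the vertex $y$ is simplicial in $G$, and $y$ lies to the left of $q$. Symmetrically, the same holds for $z$, which lies to the right of $q$.

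 (ii) Some interval outside $S$ contains $q$, or else a tiny interval around $q$ would represent $x$. Let $D$ be its component in $G - N[x]$, and let $(\alpha, \beta)$ be the union of the intervals of $D$. Only intervals of $D \cup S$ meet $(\alpha, \beta)$. Suppose that $D$ is not the only component. Then the subgraph induced by $D \cup N[x]$ has an interval model $\J$, by minimality. As $D$ is connected and misses $x$, we may assume that it lies to the right of $x$ in $\J$. Let $d$ be the vertex of $D$ that begins last in $\J$. Reflecting $\I$ if necessary, assume that $d$ meets $[q, \beta)$ in $\I$.

 Replace the part of $\I$ inside $(\alpha, \beta)$ with a small copy of $\J$. If the old interval of $w \in S$ had a piece to the left of $\alpha$ or to the right of $\beta$, prolong its new interval so as to rejoin that piece. A prolongation to the left creates no new intersection, because $w$ meets $x$ and all of $D$ lies to the right of $x$. If $w$ is prolonged to the right, then its old interval contains $[q, \beta)$, so $w$ is adjacent to $d$. Then $w$ meets both $x$ and $d$ in $\J$, so it already meets every interval of $\J$. We have obtained an interval model of $G$, a contradiction.
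\end{proof}

The circle enters the chordal case only through the next lemma.

\begin{lemma}\label{lem:tail}
 Let $G$ be a chordal circular-arc graph that contains no net. Let $p_0, \ldots, p_{k+1}$, with $k \geq 1$, be an induced path that misses a vertex $x$, and let $w$ be a neighbor of $x$ that misses $p_0$ and $p_{k+1}$. Then $w$ has at most one neighbor on the path, and this neighbor can only be $p_1$ or $p_k$.
\end{lemma}

\begin{proof}
 Suppose that $w$ is adjacent to $p_i$ with $1 < i < k$. The arcs $p_i, p_0, p_{k+1}, x$ are pairwise disjoint. Each of the paths $(p_i, \ldots, p_0)$, $(p_i, \ldots, p_{k+1})$, and $(p_i, w, x)$ joins $p_i$ to one of the other three arcs and misses the remaining two. This is impossible for the arc that is opposite to $p_i$ in the circular order of the four. Finally, if $k \geq 2$ and $w$ is adjacent to both $p_1$ and $p_k$, then we have a net when $k = 2$ and a hole when $k \geq 3$.
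\end{proof}

We now read the forbidden graphs off an interval model of all the vertices but one. \citet{CLW} use such a model for a similar purpose, to trim the paths of an asteroidal triple in their certifying algorithm. Minimality, together with a suitable choice of the deleted vertex, leaves us with only two cases.

\begin{theorem}\label{thm:chordal}
 A chordal circular-arc graph that contains no $3$-sun, rising sun, umbrella, or net is an interval graph.
\end{theorem}

\begin{proof}
 Let $G$ be a counterexample with the fewest vertices, so $G$ is minimal non-interval. By Theorem~\ref{thm:dirac} and Lemma~\ref{lem:minimal}(i), $G$ has three pairwise non-adjacent simplicial vertices. If for each of them there were a vertex missing it and nothing else, then the six vertices would induce a $3$-sun. So we can choose a simplicial vertex $x$ such that no vertex misses $x$ and nothing else.

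 Take $\I$, $y$, $z$ as in Lemma~\ref{lem:minimal}, and identify the vertices of $G - x$ with their intervals in $\I$. Let $S = N(x)$ and let $q$ be a common point of the intervals of $S$; by part (i), $q$ lies between $y$ and $z$. By part (ii), there is an induced path $P = p_0, \ldots, p_{k+1}$ from $y$ to $z$ that misses $x$. Its intervals cover all the points between $y$ and $z$. Also $k \geq 2$, since otherwise $p_1$ would meet every interval of $\I$ and miss only $x$.

 \begin{description}
  \item[Case 1:] every vertex of $S$ is adjacent to $y$ or to $z$. By Lemma~\ref{lem:minimal}(i), some $a \in S$ misses $z$ and some $b \in S$ misses $y$. So the neighbors of $a$ on $P$ are $p_0, \ldots, p_j$ with $j \leq k$, and those of $b$ are $p_i, \ldots, p_{k+1}$ with $i \geq 1$. Some interval of $P$ contains $q$, so $i \leq j$. Then $p_{i-1}, \ldots, p_{j+1}, a, b, x$ induce a $3$-sun if $i = j$, and a rising sun if $i < j$.

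  \item[Case 2:] some $a \in S$ misses both $y$ and $z$. Any such interval lies between $y$ and $z$, where it is covered by $P$. So Lemma~\ref{lem:tail} gives:
  \begin{quote}
   $(\ast)$ An interval of $S$ that misses $y$ and $z$ meets exactly one interval of $P$, namely $p_1$ or $p_k$, and is contained in it.
  \end{quote}
  By symmetry, assume that $a \subseteq p_1$. Since $y$ is simplicial, Lemma~\ref{lem:minimal}(ii) yields an induced path $R = x, b, c, \ldots, z$ that misses $y$, where possibly $c = z$. The interval $b \in S$ contains $q$, so it meets $p_1$. Now $p_1$ is a neighbor of $y$ that misses both ends of $R$, because $k \geq 2$. By Lemma~\ref{lem:tail}, $b$ is its only neighbor on $R$. Hence $c$ meets $b$ but not $p_1$, so $b \not\subseteq p_1$. As $b$ misses $y$, it follows from $(\ast)$ that $b$ is adjacent to $z$, and therefore to all of $p_1, \ldots, p_{k+1}$. Thus $b$ is adjacent to every vertex of the induced path $x, a, p_1, p_2, p_3$, while $p_1$ is the only neighbor of $y$ among these six vertices. This is an umbrella.
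 \end{description}
 Both cases contradict the hypothesis.
\end{proof}

\subsection{The characterization}

We state the theorem in a form that also describes the models. It comprises Theorems 4.7 and~4.9 and Corollary~4.5 of \citet{LSS}. For non-chordal graphs, \citet{CGS} credit the statement about models to \citet{McKee} as well.

\begin{theorem}[\citealp{LSS}]\label{thm:main}
 The following are equivalent for a circular-arc model $\M$ of a graph $G$:
 \begin{enumerate}[(i)]
  \item $G$ is an NHCA graph.
  \item $G$ contains no wheel, $3$-sun, rising sun, umbrella, or net.
  \item $\M$ is normal and Helly, or $G$ is an interval graph.
 \end{enumerate}
\end{theorem}

\begin{proof}
 $(i) \Longrightarrow (ii)$: take a normal Helly model of $G$. By Proposition~\ref{prop:short}, every closed neighborhood induces an interval graph, so there is no wheel. By Propositions \ref{prop:holes} and~\ref{prop:short}, every cover includes a hole, so every chordal induced subgraph is an interval graph. This excludes the other forbidden graphs.

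 $(ii) \Longrightarrow (iii)$: if $\M$ is not normal and Helly, then it has a short cover. So $G$ is chordal by Lemma~\ref{lem:wheel}, and it is an interval graph by Theorem~\ref{thm:chordal}.

 $(iii) \Longrightarrow (i)$: a model that leaves a point uncovered is normal and Helly.
\end{proof}

\section{Some consequences for the subclasses}
\label{sec:consequences}

The characterizations that \citet{LSS} give inside smaller classes follow by discarding the forbidden graphs that cannot occur there. A model is \emph{proper} if no arc contains another, and \emph{unit} if all the arcs have the same length. A \emph{proper Helly} (\emph{unit Helly}) circular-arc graph is one with a model that is both proper (unit) and Helly.

\begin{lemma}\label{lem:net}
 No model of the net is Helly or proper.
\end{lemma}

\begin{proof}
 The three pendant arcs $x_1, x_2, x_3$ leave three gaps on the circle. The neighbor $w_i$ of $x_i$ lies in the union of $x_i$ and the two gaps beside it. So $w_i$ meets $w_j$ only in the gap between $x_i$ and $x_j$. Hence $w_1, w_2, w_3$ have no common point, and $w_1$ contains $x_1$.
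\end{proof}

\begin{corollary}
 A graph with a Helly circular-arc model is NHCA if and only if it contains no wheel, $3$-sun, rising sun, or umbrella.
\end{corollary}

For the last two classes we quote two classical facts. An interval graph that contains no $K_{1,3}$ has a model with intervals of equal length \citep{Roberts}, and $S_3$ has no unit circular-arc model \citep{Tucker}.

\begin{corollary}
 A graph with a proper circular-arc model is a proper Helly circular-arc graph if and only if it contains neither $W_4$ nor $S_3$. A graph with a unit circular-arc model is a unit Helly circular-arc graph if and only if it contains no $W_4$.
\end{corollary}

\begin{proof}
 By Theorem~\ref{thm:main}, a Helly model of $W_4$ or $S_3$ has two arcs that cover the circle. If the model is proper, each of these two meets every arc, because an arc missing one of them would lie inside the other. Neither graph has two such vertices. Unit models are proper, so both conditions are necessary.

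 Conversely, let $\M$ be a proper or unit model of a graph $G$ that contains neither $W_4$ nor $S_3$; in the unit case the absence of $S_3$ is automatic. Every neighbor of an arc contains one of its two extremes, so every neighborhood is the union of two sets of pairwise adjacent vertices. This excludes $W_k$ for $k \geq 5$. It also excludes $K_{1,3}$, and with it the rising suns and the umbrella. Lemma~\ref{lem:net} excludes the net. By Theorem~\ref{thm:main}, either $\M$ is Helly or $G$ is an interval graph, and in the latter case Roberts' theorem gives a unit Helly model.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The characterization of NHCA graphs among circular-arc graphs comes down to one exchange of arcs and one inspection of an interval model. The second step proves a little more than we have used. Call \emph{long claw} the graph obtained by subdividing each edge of $K_{1,3}$ once. For $j \geq 2$, call \emph{$j$-net} the graph formed by an induced path $u_0, \ldots, u_{j+1}$ and an edge $wx$, with $w$ joined to $u_1, \ldots, u_j$. The conclusion of Lemma~\ref{lem:tail} holds in every chordal graph that contains none of these graphs. Indeed, the neighbors of $w$ on the path are consecutive; two or more of them give a $j$-net, and a single one other than $p_1$ and $p_k$ gives a long claw. The proof of Theorem~\ref{thm:chordal} then applies unchanged, and shows that every chordal graph with no long claw, $j$-net, $3$-sun, rising sun, or umbrella is an interval graph. This is the hard direction of the forbidden subgraph theorem of \citet{LB}.

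Lemmas \ref{lem:wheel} and~\ref{lem:tail} start from a circular-arc model, so our argument does not give the complete list of minimal non-NHCA graphs of \citet{GrippoSafe} and \citet{CGS}. It would be interesting to know whether that list has an equally short proof.

\end{document}
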